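\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\Otp}{\mathcal{O}_2^p}
\newcommand{\Fp}{F^p_\lambda}
\newcommand{\h}{\mathrm{h}}

\title[A short proof of $L^p$-rigidity]{A short proof of rigidity for
\texorpdfstring{$L^p$}{Lp}-operator algebras}
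\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47L10; Secondary: 22A22, 43A15.}
\keywords{$L^p$-operator algebra, hermitian operator, \'etale groupoid,
crossed product, Cuntz algebra}

\begin{document}

\begin{abstract}
For $p\in[1,\infty)\setminus\{2\}$, Choi, Gardella and Thiel proved that a
topologically principal, Hausdorff, \'etale groupoid with compact unit space is
determined by its reduced $L^p$-operator algebra. We give a short, elementary
proof, which reads the isomorphism of groupoids directly off the isomorphism of
algebras. The argument makes no use of topological principality, so that this
hypothesis can be dropped.

We also give direct proofs of the accompanying results: the existence of
$C^*$-cores, the computation of the Weyl groupoid, the rigidity of crossed
products, and the fact that distinct tensor powers of $\Otp$ are not
isometrically isomorphic.
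\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

Let $p\in[1,\infty)$. An \emph{$L^p$-operator algebra} is a Banach algebra that
is isometrically isomorphic to a closed algebra of operators on some
$L^p$-space. Early examples are the convolution algebras of Herz \cite{Her71}.
Phillips added crossed products and Cuntz algebras \cite{Phi13,Phi12}, and
Gardella and Lupini added the algebras $\Fp(\calG)$ of \'etale groupoids
\cite{GarLup17}.

Choi, Gardella and Thiel \cite{CGT} discovered that, for $p\neq2$, such algebras
retain much more of their defining data than $C^*$-algebras do. The purpose of
this paper is to give simpler proofs of their theorems. The starting point is
\cite[Theorem~A]{CGT}.

\begin{thmintro}[See Theorem~\ref{thm:core}]\label{intro:core}
Let $p\in[1,\infty)$. Every unital $L^p$-operator algebra $A$ has a largest
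unital $C^*$-subalgebra, $\core(A)$. It is commutative when $p\neq2$.
\end{thmintro}

In \cite{CGT} this is deduced from Lamperti's theorem for localizable measure
algebras. We use instead a classical computation with disjointly supported
vectors, going back to Lumer \cite{Lum63} (see also \cite{Tam69}), which applies
to any measure.

The central result of \cite{CGT} is the recovery of a groupoid from its algebra
\cite[Theorem~5.5 and Corollary~5.6]{CGT}. We prove it in the following form.

\begin{thmintro}[See Theorems~\ref{thm:rigidity} and~\ref{thm:Weyl}]
\label{intro:groupoid}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\calG$ and $\calH$ be Hausdorff,
\'etale groupoids with compact unit spaces.
\begin{enumerate}
\item The algebras $\Fp(\calG)$ and $\Fp(\calH)$ are isometrically isomorphic
if and only if $\calG\cong\calH$ as topological groupoids.
\item If $\calG$ is topologically principal, then it is naturally isomorphic to
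the Weyl groupoid of $\Fp(\calG)$.
\end{enumerate}
\end{thmintro}

Two routes to statements like (1) are known, and both first rebuild the groupoid
from an inverse semigroup attached to the algebra. The route of \cite{CGT},
modelled on work of Renault \cite{Ren08}, passes through (2). It was extended to
twists by Hetland and Ortega \cite{HetOrt23} and to embeddings by Gardella and
Gundelach \cite{GarGun26}. Since it uses germs of partial homeomorphisms, it can
only recover effective groupoids. The route of Gardella, Palmstr{\o}m and Thiel
\cite{GPT25} allows arbitrary isotropy, but requires the groupoids to be ample.
They identify compact open bisections with homotopy classes of Moore--Penrose
partial isometries, and then apply a reconstruction theorem of Exel. The case of
groups is due to Gardella and Thiel \cite{GarThi22}. To our knowledge, (1) has
not appeared without one of these restrictions.

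Our proof of (1) needs no inverse semigroup and no reconstruction theorem. Let
$k$ be a bump function on a bisection, equal to $1$ near an arrow $\gamma$. In
each regular representation, $k$ restricts to an isometry of one coordinate
subspace onto another, and so does its image under an isometric isomorphism
$\Phi$. As $p\neq2$, such an isometry takes point masses to point masses. Hence
$\Phi(k)$ is nonzero at exactly one arrow over the domain of $\gamma$, and we
send $\gamma$ to that arrow. This is a local version of the use of partial
isometries in \cite{GPT25}. The device of comparing two elements after
multiplying them by functions on the unit space comes from Kumjian \cite{Kum86}
and Renault \cite{Ren08}. The complete proof of (1) consists of
Lemma~\ref{lma:herm} and items \ref{pgr:groupoid}--\ref{thm:rigidity}.

Transformation groupoids now give \cite[Theorem~B]{CGT}.

\begin{thmintro}[See Theorem~\ref{thm:actions}]\label{intro:actions}
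Let $p\in[1,\infty)\setminus\{2\}$. Two topologically free actions
$G\curvearrowright X$ and $H\curvearrowright Y$ of discrete groups on compact
Hausdorff spaces are continuously orbit equivalent precisely when $\Fp(G,X)$ and
$\Fp(H,Y)$ are isometrically isomorphic.
\end{thmintro}

For this one has to compare the crossed product norm with the groupoid norm. We
do so by integrating a pointwise inequality, in place of the separable reduction
and the disintegration of measures in \cite{CGT}. Finally, we obtain
\cite[Theorem~C]{CGT}.

\begin{thmintro}[See Theorem~\ref{thm:Cuntz}]\label{intro:Cuntz}
Let $p\in[1,\infty)\setminus\{2\}$ and $m,n\geq1$. The $m$-th and $n$-th tensor
powers of $\Otp$, spatial or maximal, are isometrically isomorphic if and only
if $m=n$.
\end{thmintro}

The original proof uses an action of $\ZZ_2\ast\ZZ_3$, bi-Lipschitz equivalence
of groups, and asymptotic dimension. We only need the ranks of the isotropy
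groups. This is the groupoid form of an argument with extensions of pure states,
which is sketched for $C^*$-algebras in \cite[Section~8]{CGT} and traced there
to Cuntz. The stronger fact that there is no unital contractive homomorphism
from the tensor square of $\Otp$ to $\Otp$ is proved in \cite{GarGun26}.

Beyond textbook material, we quote two results. The description of ranges of
contractive projections on $L^p$-spaces enters only in
Theorem~\ref{intro:core}, to make a representation unital. Phillips' uniqueness
theorem enters only as part of the definition of $\Otp$. The proofs of
Theorems~\ref{intro:groupoid} and~\ref{intro:actions} use neither.

%======================================================================
\section{Hermitian operators and \texorpdfstring{$C^*$}{C*}-cores}

Banach algebras are complex, and units have norm one. An element $a$ of a unital
Banach algebra $A$ is \emph{hermitian} if $\|e^{ita}\|\leq1$ for all $t\in\RR$
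(equality then holds). These elements form a closed set $A_\h$, and they are
preserved by unital contractive homomorphisms. As in \cite{CGT}, a \emph{unital
$C^*$-subalgebra} of $A$ is a closed unital subalgebra $B$ with $B=B_\h+iB_\h$.
We put $\core(A)=A_\h+iA_\h$.

Given a measure $\mu$ and a set $E$ of finite measure, we view $L^p(E)$ as a
subspace of $L^p(\mu)$. The union of these subspaces is dense.

\begin{lma}\label{lma:herm}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\mu$ be any measure. An operator
$T\in\Bdd(L^p(\mu))$ is hermitian if and only if, for every set $E$ of finite
measure, it acts on $L^p(E)$ as multiplication by a real function in
$L^\infty(E)$. In particular, the hermitian operators on $\ell^p(I)$ are the
real diagonal ones.
\end{lma}
\begin{proof}
If $T$ has this form, then $e^{itT}$ is isometric on a dense subspace, so $T$ is
hermitian. Conversely, let $T$ be hermitian. For $\xi,\eta\in L^p(\mu)$, put
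\[
[\eta,\xi]=\int_{\{\xi\neq0\}}\eta\,\overline{\xi}\,|\xi|^{p-2}\,d\mu .
\]
H\"older's inequality gives $|[e^{itT}\xi,\xi]|\leq\|\xi\|^p=[\xi,\xi]$. Thus
$\operatorname{Re}[e^{itT}\xi,\xi]$ has a maximum at $t=0$, and differentiation
shows that $[T\xi,\xi]$ is real.

Suppose that $\xi\eta=0$. Applying the last conclusion to $\xi+rz\eta$, with
$r>0$ and $|z|=1$, we get
\[
r\operatorname{Im}\big(z[T\eta,\xi]\big)
+r^{p-1}\operatorname{Im}\big(\overline{z}[T\xi,\eta]\big)=0 .
\]
Since $p\neq2$, the functions $r$ and $r^{p-1}$ are linearly independent. As $z$
is arbitrary, $[T\eta,\xi]=0$. For $\xi=1_{\{\eta=0\}}T\eta$ this reads
$\|\xi\|^p=0$. So $T\eta$ vanishes wherever $\eta$ does.

Let $\mu(E)<\infty$ and put $h=T1_E$. For measurable $F\subseteq E$, the
decomposition $h=T1_F+T1_{E\setminus F}$ now shows that $T1_F=h1_F$. Hence
$\int_Fh\,d\mu=[T1_F,1_F]$ is real and has modulus at most $\|T\|\mu(F)$, so $h$
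is real and essentially bounded. By density of simple functions, $T$ is
multiplication by $h$ on $L^p(E)$.
\end{proof}

\begin{thm}\label{thm:core}
Let $p\in[1,\infty)$. For every unital $L^p$-operator algebra $A$, the space
$\core(A)$ is a unital $C^*$-subalgebra containing all others. It is commutative
when $p\neq2$.
\end{thm}
\begin{proof}
Represent $A$ isometrically on an $L^p$-space. The range of a contractive
projection on an $L^p$-space is isometric to an $L^p$-space
\cite{Tza69,BerLac74}. Restricting to the range of the unit, as in \cite{CGT},
we may therefore assume that $A$ is a unital subalgebra of $\Bdd(L^p(\mu))$.

Any unital $C^*$-subalgebra $B$ lies in $\core(A)$, because $B_\h=B\cap A_\h$.
If $p=2$, then hermitian means self-adjoint, and $\core(A)$ is the $C^*$-algebra
$A\cap A^*$. If $p\neq2$, then Lemma~\ref{lma:herm} shows that $\core(A)$ is an
algebra, and gives an isometric unital homomorphism
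$\core(A)\to\prod_{\mu(E)<\infty}L^\infty(E)$ taking $A_\h$ to self-adjoint
elements. Its image is a $*$-subalgebra whose self-adjoint part, the image of
$A_\h$, is closed. So the image is a commutative $C^*$-algebra.
\end{proof}

%======================================================================
\section{Rigidity of groupoid algebras}

For the rest of the paper, we fix $p\in[1,\infty)\setminus\{2\}$. Unless stated
otherwise, groupoids are Hausdorff and \'etale, with compact unit space. We
first recall their reduced algebras, and then prove the two parts of
Theorem~\ref{intro:groupoid} independently of each other.

\begin{pgr}\label{pgr:groupoid}
Let $\calG$ be a groupoid. Its unit space $X$ is clopen, the maps
$\dom,\ran\colon\calG\to X$ are local homeomorphisms, and the \emph{open
bisections} (open sets on which both maps are injective) form a basis. For
$x\in X$, put $\calG x=\dom^{-1}(x)$. The convolution algebra $C_c(\calG)$ acts
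on $\ell^p(\calG x)$ by
\begin{equation}\label{eq:matrix}
(\lambda_x(a)\delta_\sigma)(\gamma)=a(\gamma\sigma^{-1})
\qquad(\gamma,\sigma\in\calG x),
\end{equation}
and $\Fp(\calG)$ is its completion in the norm
$\|a\|_\lambda=\sup_x\|\lambda_x(a)\|$. If $a\in C_c(S)$ for an open bisection
$S$, then each row and each column of the matrix \eqref{eq:matrix} has at most
one nonzero entry, so $\|a\|_\lambda=\|a\|_\infty$. Such functions span
$C_c(\calG)$.

Since $\|a\|_\infty\leq\|a\|_\lambda$ on $C_c(\calG)$, every $a\in\Fp(\calG)$
gives a continuous function on $\calG$. Formula \eqref{eq:matrix} passes to
limits, so this function determines $a$, and we denote it by $a$ too. Its
restriction to $\calG x$ is $\lambda_x(a)\delta_x$. Pairing a row of
$\lambda_x(a)$ with a column of $\lambda_x(b)$ gives the absolutely convergent
sum
\begin{equation}\label{eq:product}
(ab)(\gamma)=\sum_{\sigma\in\calG x}a(\gamma\sigma^{-1})b(\sigma)
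\qquad(\gamma\in\calG x).
\end{equation}
A function $f\in C(X)$ acts diagonally in each $\lambda_x$, and
\[
(fa)(\gamma)=f(\ran\gamma)a(\gamma),\qquad
(af)(\gamma)=a(\gamma)f(\dom\gamma).
\]
Finally, let $S$ be an open bisection, let $0\leq k\in C_c(S)$, and put
$k^*(\gamma)=k(\gamma^{-1})$. Then $k^*fk\in C_c(\dom S)$ and
$kfk^*\in C_c(\ran S)$, and for $\sigma\in S$ we have
\begin{equation}\label{eq:bump}
(k^*fk)(\dom\sigma)=k(\sigma)^2f(\ran\sigma),\qquad
(kfk^*)(\ran\sigma)=k(\sigma)^2f(\dom\sigma).
\end{equation}
\end{pgr}

The next statement, with its proof, is \cite[Proposition~5.1]{CGT}.

\begin{prp}\label{prp:core}
If $\calG$ has unit space $X$, then $\core(\Fp(\calG))=C(X)$.
\end{prp}
\begin{proof}
Real functions in $C(X)$ are hermitian. If $a$ is hermitian, then each
$\lambda_x(a)$ is diagonal by Lemma~\ref{lma:herm}. So $a$ vanishes off $X$,
which means that $a\in C(X)$.
\end{proof}

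The following observation takes the place of all assumptions on the isotropy.
Its last step is Lumer's method of determining isometries by conjugating
hermitian operators \cite{Lum63}.

\begin{lma}\label{lma:point}
Let $R$ and $T$ be contractions on $\ell^p(I)$ such that $TR$ and $RT$ are
diagonal. If $TR\delta_i=\delta_i$, then $R\delta_i$ is nonzero at exactly one
point of $I$.
\end{lma}
\begin{proof}
The fixed spaces of the diagonal operators $TR$ and $RT$ have the form
$\ell^p(J)$ and $\ell^p(K)$, with $i\in J$. The operators $R$ and $T$ restrict
to mutually inverse contractions between them. Let $P$ be the coordinate
projection of $\ell^p(J)$ onto $\CC\delta_i$. Since $P$ is hermitian, so is the
operator $RPT$ on $\ell^p(K)$, which is thus diagonal by Lemma~\ref{lma:herm}.
Its range is the line $\CC R\delta_i$, which must then be a coordinate axis.
\end{proof}

\begin{dfn}\label{dfn:marks}
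An element $a\in\Fp(\calG)$ \emph{marks} an arrow $\gamma\in\calG x$ if
$a(\gamma)\neq0$ and, for all $y$ in some neighborhood of $x$, the function $a$
is nonzero at no more than one point of $\calG y$.
\end{dfn}

An element marks at most one arrow in $\calG x$. If $f\in C(X)$ and $f(x)\neq0$,
then $af$ marks $\gamma\in\calG x$ if and only if $a$ does. A function supported
in an open bisection marks every arrow at which it is nonzero, so every arrow is
marked by some element.

\begin{thm}\label{thm:rigidity}
Let $\calG$ and $\calH$ be Hausdorff, \'etale groupoids with compact unit
spaces. There is an isometric isomorphism
$\Phi\colon\Fp(\calG)\to\Fp(\calH)$ if and only if $\calG\cong\calH$ as
topological groupoids.
\end{thm}
\begin{proof}
Isomorphic groupoids clearly have isometrically isomorphic algebras. Conversely,
let $\Phi$ be given. It maps core onto core. By Proposition~\ref{prp:core} and
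Gelfand duality, we may identify both unit spaces with one space $X$ in such a
way that $\Phi(f)=f$ for all $f\in C(X)$.

\textbf{Claim~1:} \emph{For each $x\in X$ and $\gamma\in\calG x$, there is
$\theta(\gamma)\in\calH x$ such that $\Phi(a)$ marks $\theta(\gamma)$ whenever
$a$ marks $\gamma$.}
Let $a_1$ and $a_2$ mark $\gamma$. We must show that $\Phi(a_1)$ and $\Phi(a_2)$
mark a common arrow in $\calH x$. Choose an open bisection $S\ni\gamma$ so small
that $a_1$ and $a_2$ have no zeros on $S$ and vanish at all other arrows with
domain in $\dom S$. Choose $k\in C_c(S)$ with $0\leq k\leq1$ and $k=1$ near
$\gamma$. For $j=1,2$, define $f_j\in C_c(\dom S)$ by
$f_j(\dom\sigma)=k(\sigma)/a_j(\sigma)$ for $\sigma\in S$. Then $k=a_jf_j$ and
$f_j(x)\neq0$.

The elements $k$ and $k^*$ are contractions. By \eqref{eq:bump}, the products
$k^*k$ and $kk^*$ lie in $C(X)$, so they are fixed by $\Phi$, and $(k^*k)(y)=1$
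for all $y$ near $x$. For such $y$, apply Lemma~\ref{lma:point} to
\[
R=\lambda_y(\Phi(k)),\qquad T=\lambda_y(\Phi(k^*)),\qquad i=y .
\]
It shows that $\Phi(k)$ is nonzero at exactly one point of $\calH y$. Hence
$\Phi(k)$ marks an arrow in $\calH x$. As $\Phi(k)=\Phi(a_j)f_j$, both
$\Phi(a_1)$ and $\Phi(a_2)$ mark that arrow.

\textbf{Claim~2:} \emph{The map $\theta\colon\calG\to\calH$ is a homeomorphism.}
Claim~1 for $\Phi^{-1}$ gives a map $\theta'\colon\calH\to\calG$. An element
that marks $\gamma\in\calG x$ also marks $\theta'(\theta(\gamma))\in\calG x$, so
$\theta'\circ\theta$ is the identity. By symmetry, it remains to show that
$\theta$ is continuous. Let $a$ mark $\gamma$, and let $V$ be an open
neighborhood of $\theta(\gamma)$. We may assume that $\Phi(a)$ has no zeros on
$V$. Every $\sigma$ close to $\gamma$ is marked by $a$, and its domain $y$ lies
in $\dom V$. Thus $V$ meets $\calH y$. The only point of $\calH y$ at which
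$\Phi(a)$ is nonzero is $\theta(\sigma)$, so $\theta(\sigma)\in V$.

\textbf{Claim~3:} \emph{The map $\theta$ preserves ranges and products.}
Let $a$ mark $\gamma$. If $f\in C(X)$ and $f(\ran\gamma)\neq0$, then $fa$ marks
$\gamma$. So $f\Phi(a)$ marks $\theta(\gamma)$, and
$f(\ran\theta(\gamma))\neq0$. As $f$ is arbitrary,
$\ran\theta(\gamma)=\ran\gamma$.

Now let $\gamma$ and $\sigma$ be composable, and mark them by functions $a$ and
$b$ supported in open bisections. Then $ab$ marks $\gamma\sigma$, so $\Phi(ab)$
marks $\theta(\gamma\sigma)$. On the other hand, since $\Phi(b)$ marks
$\theta(\sigma)$, formula \eqref{eq:product} gives
\[
\Phi(ab)\big(\theta(\gamma)\theta(\sigma)\big)
=\Phi(a)(\theta(\gamma))\,\Phi(b)(\theta(\sigma))\neq0 .
\]
The arrows $\theta(\gamma)\theta(\sigma)$ and $\theta(\gamma\sigma)$ have the
same domain, so they are equal.
\end{proof}

\begin{rmk}
The theorem also holds for locally compact unit spaces. Indeed, the proof only
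requires that $\Phi$ preserve $C_0(X)$, and $C_0(X)$ is the span of those
$a\in A=\Fp(\calG)$ for which left multiplication $L_a$ is hermitian in
$\Bdd(A)$. To see this, use the identity
$\lambda_x(e^{itL_a}b)=e^{it\lambda_x(a)}\lambda_x(b)$. It shows that $L_a$ is
hermitian for real $a\in C_0(X)$. Conversely, every finitely supported vector is
fixed by $\lambda_x(b)$ for some contraction $b\in C_c(X)$. So if $L_a$ is
hermitian, then so is each $\lambda_x(a)$, and $a$ vanishes off $X$.
\end{rmk}

We turn to the Weyl groupoid, which will not be needed in later sections.

\begin{pgr}
Let $A$ be a unital $L^p$-operator algebra with core $C(X)$. According to
\cite[Definition~3.1]{CGT}, a pair $(a,b)$ in $A$ \emph{realizes} a
homeomorphism $\alpha\colon U\to V$ between open subsets of $X$ if the maps
$f\mapsto bfa$ and $f\mapsto afb$ send $C(X)_+$ into itself, if $U=\{ba>0\}$ and
$V=\{ab>0\}$, and if
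\[
(bfa)(x)=f(\alpha(x))\,(ba)(x),\qquad
(agb)(y)=g(\alpha^{-1}(y))\,(ab)(y)
\]
for $x\in U$, $y\in V$, $f\in C_0(V)$ and $g\in C_0(U)$. The \emph{Weyl
groupoid} $\calG_A$ consists of the germs of such homeomorphisms, with the usual
sheaf topology.

An open bisection $S$ of a groupoid induces the partial homeomorphism
$\beta_S=\ran\circ(\dom|_S)^{-1}$. A groupoid is \emph{topologically principal}
if the units with trivial isotropy group are dense in the unit space.
\end{pgr}

\begin{thm}\label{thm:Weyl}
Let $\calG$ be topologically principal, and let $A=\Fp(\calG)$. Sending $\gamma$
to the germ of $\beta_S$ at $\dom\gamma$, for any open bisection $S\ni\gamma$,
defines an isomorphism of topological groupoids $\calG\to\calG_A$.
\end{thm}
\begin{proof}
For $0\leq k\in C_c(S)$, the pair $(k,k^*)$ realizes $\beta_{\{k>0\}}$ by
\eqref{eq:bump}. So the map is a well-defined homomorphism into $\calG_A$. It is
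a local homeomorphism, because $\dom$ identifies both $\{k>0\}$ and its open
image with the same open subset of $X$.

Suppose that $\gamma$ and $\gamma'$ have the same image. Then they lie in open
bisections $S$ and $S'$ with $\beta_S=\beta_{S'}$. Every arrow in the open set
$S^{-1}S'$ has equal range and domain, so the units are dense in this set by
topological principality. As $X$ is closed, $S^{-1}S'\subseteq X$. Hence
$\gamma=\gamma'$.

For surjectivity, let $(a,b)$ realize $\alpha\colon U\to V$, and put
$c(\sigma)=b(\sigma^{-1})a(\sigma)$. For $x\in U$, consider the finite discrete
measure $\nu_x=\sum_{\sigma\in\calG x}c(\sigma)\delta_{\ran\sigma}$. By
\eqref{eq:product}, we have $\int f\,d\nu_x=(bfa)(x)$ for $f\in C_0(V)$, and
therefore
\begin{equation}\label{eq:measure}
\nu_x|_V=(ba)(x)\,\delta_{\alpha(x)}\neq0 .
\end{equation}
Given $x\in U$, there is thus $\gamma\in\calG x$ with $c(\gamma)\neq0$ and
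$\ran\gamma\in V$. Choose an open bisection $S\ni\gamma$ on which $c$ has no
zeros, with $\dom S\subseteq U$ and $\ran S\subseteq V$. If $y\in\dom S$ has
trivial isotropy, then $\ran$ is injective on $\calG y$, so $\nu_y$ has an atom
at $\beta_S(y)$. By \eqref{eq:measure}, $\beta_S(y)=\alpha(y)$. Such $y$ are
dense in $\dom S$, so $\alpha$ and $\beta_S$ have the same germ at $x$.
\end{proof}

%======================================================================
\section{Rigidity of crossed products}

To apply Theorem~\ref{thm:rigidity} to group actions, we identify the crossed
product with a groupoid algebra.

\begin{pgr}
Let a discrete group $G$ act on a compact Hausdorff space $X$. The groupoid
$G\ltimes X$ is the space $G\times X$ with product $(g,hx)(h,x)=(gh,x)$. The
algebraic crossed product consists of the finite sums $a=\sum_ga_gu_g$ with
$a_g\in C(X)$. We identify it with the algebra $C_c(G\ltimes X)$ by setting
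$a(g,x)=a_g(gx)$.

Given $a$, define $m_{s,t}\in C(X)$ for $s,t\in G$ by
$m_{s,t}(x)=a_{st^{-1}}(sx)$. A unital contractive homomorphism
$\pi\colon C(X)\to\Bdd(L^p(\mu))$ induces the \emph{regular representation}
$\widetilde\pi$ on $\ell^p(G,L^p(\mu))$, in which $a$ acts by the matrix
$(\pi(m_{s,t}))_{s,t}$. The reduced crossed product $\Fp(G,X)$ is the completion
for the norm $\sup_\pi\|\widetilde\pi(a)\|$; see \cite{Phi13}.
\end{pgr}

The following is \cite[Proposition~6.4]{CGT} for $p\neq2$; see also
\cite[Proposition~3.1]{BarKwa}.

\begin{prp}\label{prp:crossed}
This identification extends to an isometric isomorphism
$\Fp(G,X)\cong\Fp(G\ltimes X)$.
\end{prp}
\begin{proof}
If $\pi$ is evaluation at $x$, then $\widetilde\pi=\lambda_x$. It remains to
show that $\|\widetilde\pi(a)\xi\|\leq\|a\|_\lambda\|\xi\|$ for all $\pi$ and
$\xi$. By density, we may assume that $\xi$ is finitely supported and takes
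values in $L^p(E)$, where $\mu(E)<\infty$. By Lemma~\ref{lma:herm}, each
$\pi(f)$ acts on $L^p(E)$ as multiplication by $\rho(f)$, for a unital
$*$-homomorphism $\rho\colon C(X)\to L^\infty(E)$.

Let $F\subseteq G$ be a finite set containing the supports of $\xi$ and
$\widetilde\pi(a)\xi$. Since $(m_{s,t}(x))_{s,t}$ is the matrix of
$\lambda_x(a)$, every $v\in\CC^F$ satisfies
\[
\sum_{s\in F}\Big|\sum_{t\in F}m_{s,t}v_t\Big|^p
\leq\|a\|_\lambda^p\sum_{t\in F}|v_t|^p\qquad\text{in }C(X).
\]
The map $\rho$ preserves order and continuous functional calculus. So the same
inequality holds with $\rho(m_{s,t})(\omega)$ in place of $m_{s,t}$, for almost
every $\omega\in E$. Using a countable dense set of vectors $v$, we can take the
exceptional null set independent of $v$. Now put $v_t=\xi(t)(\omega)$ and
integrate over $E$.
\end{proof}

An action is \emph{topologically free} if no $g\neq1$ fixes a nonempty open set
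pointwise. Actions $G\curvearrowright X$ and $H\curvearrowright Y$ are
\emph{continuously orbit equivalent} if there are a homeomorphism
$\varphi\colon X\to Y$ and continuous maps $c\colon G\times X\to H$ and
$d\colon H\times Y\to G$ with
\[
\varphi(gx)=c(g,x)\varphi(x),\qquad
\varphi^{-1}(hy)=d(h,y)\varphi^{-1}(y).
\]
For topologically free actions, $c$ and $d$ are automatically cocycles, as the
proof below shows.

\begin{thm}\label{thm:actions}
For actions $G\curvearrowright X$ and $H\curvearrowright Y$ of discrete groups
on compact Hausdorff spaces, consider the following statements.
\begin{enumerate}
\item $\Fp(G,X)$ and $\Fp(H,Y)$ are isometrically isomorphic.
\item $G\ltimes X\cong H\ltimes Y$ as topological groupoids.
\item The actions are continuously orbit equivalent.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent. If both actions are
topologically free, then all three are equivalent.
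\end{thm}
\begin{proof}
The first assertion follows from Proposition~\ref{prp:crossed} and
Theorem~\ref{thm:rigidity}. The equivalence of (2) and (3) is known
\cite[Theorem~1.2]{Li18}, and we recall the argument. A groupoid isomorphism and
its inverse have the form
\begin{equation}\label{eq:coe}
(g,x)\mapsto(c(g,x),\varphi(x)),\qquad
(h,y)\mapsto(d(h,y),\varphi^{-1}(y)),
\end{equation}
and comparing ranges gives (3). Conversely, assume (3), and consider the
identities
\[
c(g'g,x)=c(g',gx)c(g,x),\qquad d(c(g,x),\varphi(x))=g .
\]
In each of them, the two sides are locally constant in $x$, and they act in the
same way on $\varphi(x)$, respectively on $x$. By topological freeness, both
identities hold. So do their counterparts with the two actions interchanged.
Hence the maps \eqref{eq:coe} are mutually inverse continuous homomorphisms.
\end{proof}

%======================================================================
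\section{Tensor powers of the \texorpdfstring{$L^p$}{Lp}-Cuntz algebra}

We show directly that the tensor powers of $\Otp$ are reduced groupoid algebras,
and then distinguish the groupoids.

\begin{pgr}\label{pgr:Cuntz}
Let $L_2$ be the unital complex algebra with generators $s_1,s_2,t_1,t_2$ and
relations $t_js_l=\delta_{j,l}$ and $s_1t_1+s_2t_2=1$. A unital representation
of $L_2$ on an $L^p$-space is \emph{spatial} if the generators act as
contractions and each $s_jt_j$ acts as a hermitian operator. All spatial
representations induce the same norm \cite[Theorem~8.7]{Phi12}, and $\Otp$ is
the completion of $L_2$ in this norm.

For unital $L^p$-operator algebras $A$ and $B$, the \emph{spatial} tensor norm
is the supremum over the representations $\pi_A\otimes\pi_B$, where $\pi_A$ and
$\pi_B$ are unital contractive representations on $L^p$-spaces. The
\emph{maximal} tensor norm is the supremum over all unital contractive
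representations of the projective tensor product on $L^p$-spaces; see
\cite[Section~7]{CGT}.

Let $A_n$ be the $n$-th tensor power of $\Otp$, formed with either norm, and let
$L$ be the $n$-th algebraic tensor power of $L_2$. By the definitions, $A_n$ is
the completion of $L$ with respect to a class of unital representations on
$L^p$-spaces. Each member of the class is spatial on every tensor factor, and
the class contains all tensor products of $n$ spatial representations.
\end{pgr}

\begin{pgr}
The \emph{Cuntz groupoid} $O$ consists of the triples $(ux,|u|-|v|,vx)$, where
$x\in\{1,2\}^\NN$ and $u,v$ are finite words in $\{1,2\}$. The product is
$(x,k,y)(y,l,z)=(x,k+l,z)$. Fixing $u$ and $v$ and letting $x$ vary gives a
compact open bisection $Z(u,v)$, and these sets form a basis.

For a word $u=j_1\cdots j_r$, put $s_u=s_{j_1}\cdots s_{j_r}$ and
$t_u=t_{j_r}\cdots t_{j_1}$. Sending $s_ut_v$ to the indicator function of
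$Z(u,v)$ in each factor defines a homomorphism $L\to C_c(O^n)$, which we omit
from the notation. Its image is dense in $\Fp(O^n)$. Indeed, $C_c(O^n)$ is
spanned by functions supported on products of sets $Z(u,v)$. These are uniform
limits of step functions, and on a bisection the uniform norm is the reduced
norm.
\end{pgr}

For $n=1$, the next result goes back to \cite{GarLup17}. The general case is
obtained in \cite[Sections~7 and~8]{CGT} from results on amenable groupoids. We
use an explicit version of the usual averaging over F{\o}lner sets.

\begin{prp}\label{prp:Cuntz}
The map $L\to C_c(O^n)$ extends to an isometric isomorphism
$A_n\cong\Fp(O^n)$.
\end{prp}
\begin{proof}
For a unit $x=(x_1,\ldots,x_n)$ of $O^n$, the representation $\lambda_x$ of $L$
is the tensor product of the spatial representations $\lambda_{x_i}$. Hence
$\|a\|_\lambda\leq\|a\|_{A_n}$ for $a\in L$. For the converse, fix $x$, and let
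$\pi$ be a unital representation of $L$ on $L^p(\mu)$ that is spatial on every
factor. It suffices to show that $\|\pi(a)\|\leq\|\lambda_x(a)\|$.

In each factor, $\pi(s_1t_1)$ and $\pi(s_2t_2)$ are complementary hermitian
idempotents. By Lemma~\ref{lma:herm}, they act on each $L^p(E)$ by complementary
indicator functions. Since $\pi(s_j)$ is an isometry, it follows that
\begin{equation}\label{eq:split}
\|\xi\|^p=\|\pi(t_1)\xi\|^p+\|\pi(t_2)\xi\|^p\qquad(\xi\in L^p(\mu)).
\end{equation}
For a tuple of words $w=(w_1,\ldots,w_n)$, put $|w|=(|w_i|)_i$ and
$t_w=t_{w_1}\otimes\cdots\otimes t_{w_n}$. Let $\delta_w\in\ell^p(O^nx)$ be the
point mass at $((w_ix_i,|w_i|,x_i))_i$. These points are pairwise distinct. By
\eqref{eq:split}, for $k\in\ZZ_{\geq0}^n$ the formula
\[
V_k\xi=\sum_{|w|=k}\delta_w\otimes\pi(t_w)\xi
\]
defines an isometry $V_k\colon L^p(\mu)\to\ell^p(O^nx,L^p(\mu))$. For different
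$k$, the ranges are disjointly supported.

Put $\Lambda(a)=\lambda_x(a)\otimes\mathrm{id}$, so that
$\|\Lambda(a)\|\leq\|\lambda_x(a)\|$ by Fubini's theorem. Let $s$ and $t$ be the
generators $s_j$ and $t_j$ of the $i$-th factor. On the vectors $\delta_w$, the
operator $\lambda_x(s)$ prefixes $j$ to $w_i$. If $w_i$ is nonempty, then
$\lambda_x(t)$ deletes its first letter when that letter is $j$, and gives zero
otherwise. With $e_i$ the $i$-th basis vector of $\ZZ^n$, the relations of $L_2$
therefore give
\begin{equation}\label{eq:intertwine}
V_{k+e_i}\pi(s)=\Lambda(s)V_k,\qquad V_k\pi(t)=\Lambda(t)V_{k+e_i}.
\end{equation}

Consider the isometry $U_N=N^{-n/p}\sum_{k\in\{1,\ldots,N\}^n}V_k$. Translating
the cube by $e_i$ changes $U_N$ by an operator of norm $(2/N)^{1/p}$. So
\eqref{eq:intertwine} shows that
\[
\lim_{N\to\infty}\|U_N\pi(a)-\Lambda(a)U_N\|=0
\]
whenever $a$ is a generator. The elements with this property form a unital
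subalgebra, so it holds for all $a\in L$. Thus
$\|\pi(a)\|\leq\|\Lambda(a)\|\leq\|\lambda_x(a)\|$.
\end{proof}

\begin{thm}\label{thm:Cuntz}
Let $m,n\geq1$. Then $A_m$ and $A_n$ are isometrically isomorphic if and only if
$m=n$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:Cuntz} and Theorem~\ref{thm:rigidity}, such an
isomorphism exists if and only if $O^m\cong O^n$. The middle coordinate embeds
each isotropy group of $O$ into $\ZZ$, and at a constant sequence this embedding
is onto. So the largest rank of an isotropy group of $O^n$ is $n$, and
$O^m\cong O^n$ forces $m=n$.
\end{proof}

%======================================================================
\end{document}
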